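\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\ddc}{dd^c}
\newcommand{\om}{\omega}
\newcommand{\vph}{\varphi}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tcoh}{T_{\mathrm{coh}}}

\title{The maximal existence time of the Li--Yuan--Zhang flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Li--Yuan--Zhang flow, whose stationary points are constant scalar curvature K\"ahler metrics, exists for as long as its cohomology class stays K\"ahler. The proof rests on the Chern--Lu inequality and allows an arbitrary positive weight. We give an application to convergence towards weighted K\"ahler--Ricci solitons.
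\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Geometric flows are a natural way to look for constant scalar curvature K\"ahler (cscK) metrics. The Calabi flow has these metrics as its fixed points, but a recent preprint shows that it can become singular in finite time \cite{OAI26}. The K\"ahler--Ricci flow exists until its class leaves the K\"ahler cone \cite{Cao85,TZ06}, but its fixed points are K\"ahler--Einstein.

\smallskip
Li, Yuan and Zhang \cite{LYZ20} proposed a second order flow that makes sense in every K\"ahler class. Let $X$ be a connected compact K\"ahler manifold of dimension $n$, and let $\lambda\in\mathbb R$. The flow couples a K\"ahler metric $\om$ with a closed real $(1,1)$-form $\alpha$ evolving by the Hodge heat equation:
\begin{equation}\tag{LYZ}\label{LYZ}
\partial_t\om=-\Ric(\om)+\lambda\om+\alpha,\qquad
\partial_t\alpha=\ddc\tr_\om\alpha .
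\end{equation}
At a stationary point $\Ric(\om)-\lambda\om$ has constant trace, so $\om$ is cscK. Starting from $(\om_0,\alpha_0)$, the class of $\om(t)$ is
\[
\mathfrak a_t=[\om_0]+\frac{e^{\lambda t}-1}{\lambda}\big(\lambda[\om_0]+[\alpha_0]-2\pi c_1(X)\big),
\]
where the fraction means $t$ if $\lambda=0$. The solution therefore cannot exist beyond
\[
\Tcoh:=\sup\{t>0\mid \mathfrak a_t\text{ is a K\"ahler class}\}.
\]
It has been conjectured that this is the only obstruction; see \cite[Conjecture~3.5]{LL26}.

\smallskip
In general dimension, the earlier results are conditional. Continuation criteria under curvature bounds were given in \cite{LYZ20,LY21}. Fei--Guo--Phong \cite{FGP19} inserted a factor $\kappa>0$ in the second equation. For $\kappa\neq1$ they deduced all higher estimates from uniform bounds on $\om$ and $\alpha$, and they obtained convergence results on Riemann surfaces. An elliptic counterpart of \eqref{LYZ} is studied in \cite{SS26}, and \cite{CZ13,CT26} concern the related pseudo-Calabi flow.

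\smallskip
We prove the conjecture, and we do so in Lahdili's weighted setting \cite{Lah19}. Let $\T\subset\Aut_{\mathrm{red}}(X)$ be a compact torus, possibly trivial, and let $v>0$ and $w$ be smooth functions on the dual of its Lie algebra. For $\T$-invariant forms we consider
\begin{equation}\tag{wLYZ}\label{wLYZ}
\partial_t\om=-\Ric_v(\om)+\lambda\om+\alpha,\qquad
\partial_t\alpha=\ddc\big(\tr_v\alpha+w(m_\om)\big),
\end{equation}
where $m_\om$ is the moment map. The notation is recalled in Section~\ref{s:weighted}. The stationary points are weighted cscK metrics. The choice $v=1$, $w=0$ gives \eqref{LYZ}.

\subsection*{Main results}
Write $\om=\chi_t+\ddc\vph$ and $\alpha=\beta+\ddc f$ for suitable reference forms. Then \eqref{wLYZ} becomes the system \eqref{system} for $(\vph,f)$. Our main estimate says that bounds on these two potentials control all their derivatives at later times. We fix a $\T$-invariant K\"ahler metric $\om_X$.

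\begin{bigthm}[= Theorem~\ref{thm:main}]\label{A}
Let $(\vph,f)$ solve \eqref{system} on $X\times[0,\tau]$, where $0<\tau\le1$, and assume that $|\vph|+|f|\le M$. Then, for every $k$,
\[
C^{-1}\om_X\le\om(\tau)\le C\om_X
\quad\text{and}\quad
\|\vph(\tau)\|_{C^k}+\|f(\tau)\|_{C^k}\le C_k .
\]
The constants depend only on $k$, $\tau$, $M$ and the background data.
\end{bigthm}

We assume neither a sign for $\alpha$ nor $\log$-concavity of $v$.

\smallskip
The proof builds on an idea of Jubert--Pan \cite{JP26}, who removed $\log$-concavity from the weighted version of the Chen--Cheng estimates \cite{CC21}. Following \cite{PTT23}, they estimate $\tr_\om\om_X$ by the Chern--Lu inequality and integrate its Hessian term by parts against an exponential weight. They observe that the second derivatives of $\log v$ are then paired with the fixed metric, and so stay bounded. Along the flow, with $\sigma=1+\tr_\om\om_X$, this gives
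\[
(\partial_t-\Delta_v)\log\sigma\le-\frac{\langle\ddc f,\om_X\rangle}{\sigma}+C\sigma .
\]

\smallskip
The new difficulty is the logarithm $F$ of the volume ratio, which satisfies
\[
(\partial_t-\Delta_v)F=\Delta_vf+O(\sigma),\qquad(\partial_t-\Delta_v)f=O(\sigma).
\]
With a factor $\kappa\ne1$, the combination $F+f/(1-\kappa)$ would satisfy a scalar heat equation. For the original flow there is no such combination. The elliptic arguments bound $F$ first and the trace afterwards, and that order is not available here. We proceed instead in three steps.
\begin{itemize}
\item The integral of $e^{qF+q(q+1)f}$ has an exact dissipation structure. It yields $e^{|F|}\in L^s$ for every finite $s$.
\item Let $L$ be a bound for $|F|$, so far not under control. We run the Chern--Lu estimate with an exponent proportional to $L$ and obtain $\sigma+|\nabla f|^2\le e^{CL}$. Here we also use a parabolic form of Chen--Cheng's gradient identity.
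\item Since this bound is only polynomial in $e^L$, the first step with one large $s$ improves $L$ to $L/2+C$. An iteration concludes.
\end{itemize}

\subsubsection*{The maximal existence time}
The potentials are bounded on finite time intervals by the maximum principle, and the conjecture follows.

\begin{bigthm}\label{B}
Let $\om_0$ be a K\"ahler metric and $\alpha_0$ a closed real $(1,1)$-form. The maximal smooth solution of \eqref{LYZ} starting at $(\om_0,\alpha_0)$ is defined exactly on $[0,\Tcoh)$. The same holds for \eqref{wLYZ} with $\T$-invariant initial data, for all $v>0$ and $w$.
\end{bigthm}

The case relevant to the cscK problem is the one in which the class does not move.

\begin{bigcor}\label{C}
If $\lambda[\om_0]+[\alpha_0]=2\pi c_1(X)$, then the solution of \eqref{LYZ} or \eqref{wLYZ} exists for all $t\ge0$, and $\om(t)\in[\om_0]$.
\end{bigcor}

\subsubsection*{Application to weighted solitons}
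Theorem~\ref{A} does not involve derivatives of the initial data. It can therefore be applied after moving the flow by automorphisms, which leads to the following result.

\begin{bigthm}\label{D}
Let $\T\subset\Aut_{\mathrm{red}}(X)$ be a maximal torus, let $v>0$ be arbitrary, and let $w=0$. Suppose that a $\T$-invariant K\"ahler metric $\om_*$ satisfies $\Ric_v(\om_*)=\lambda\om_*$. Let $(\om,\alpha)$ solve \eqref{wLYZ} with $\T$-invariant initial data $\om_0=\om_*+\ddc\vph_0>0$ and $\alpha_0=\ddc f_0$. Then there are $\gamma_t\in\T^{\mathbb C}$ such that
\[
\gamma_t^*\om(t)\to\om_*\quad\text{and}\quad\gamma_t^*\alpha(t)\to0
\qquad\text{in }C^\infty\text{ as }t\to\infty .
\]
\end{bigthm}

When $\alpha_0=0$, the flow is the weighted K\"ahler--Ricci flow. For constant or exponential $v$ its convergence goes back to Cao \cite{Cao85}, Perelman and Tian--Zhu \cite{TZ07}. Our argument does not use Perelman's estimates.

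\begin{rmk*}
We do not prove convergence to a general cscK metric when $[\alpha_0]\ne0$. We also do not treat the variants with $\kappa\neq1$, because the cancellation in Lemma~\ref{lem:U} needs the two diffusion coefficients to agree.
\end{rmk*}

\subsection*{Organization of the article}
\begin{itemize}
\item Section~\ref{s:pre} fixes notation, reduces the flow to a scalar system and states the standard tools.
\item Section~\ref{s:est} is devoted to Theorem~\ref{A}.
\item Section~\ref{s:time} proves Theorem~\ref{B} and Corollary~\ref{C}.
\item Section~\ref{s:sol} proves Theorem~\ref{D}.
\end{itemize}

\section{Preliminaries}\label{s:pre}

Our conventions are $\ddc=i\partial\bar\partial$ and $\Ric(\Omega)=-\ddc\log\Omega$ for a volume form $\Omega$. For a K\"ahler metric $\om=ig_{i\bar j}dz^i\wedge d\bar z^j$ and real functions $h,k$, we set
\[
\Delta h=g^{i\bar j}h_{i\bar j},\qquad
\langle\nabla h,\nabla k\rangle=\re\big(g^{i\bar j}h_ik_{\bar j}\big).
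\]
Norms and inner products refer to the evolving metric $\om$ unless stated otherwise.

\subsection{The weighted setting}\label{s:weighted}
Choose holomorphic vector fields $Z_1,\dots,Z_r$ whose imaginary parts form a basis of the Lie algebra of $\T$, and put $V_a=\re Z_a$. Functions and forms on $X$ are assumed $\T$-invariant, so that $Z_ah=V_ah$.

\smallskip
A moment map for a closed real $(1,1)$-form $\theta$ is a map $m_\theta:X\to\mathbb R^r$ with $\partial_{\bar j}m_\theta^a=Z_a^i\theta_{i\bar j}$. It satisfies $\mathcal L_{V_a}\theta=\ddc m_\theta^a$. We use the normalizations
\[
m^a_{\ddc h}=V_ah,\qquad m^a_{\Ric(\Omega)}=-\operatorname{div}_\Omega V_a .
\]
Closed $(1,1)$-forms come equipped with moment maps, and equations such as \eqref{wLYZ} include the corresponding equations for the moment maps.

\smallskip
Write $m=m_\om$, and let $\ell_a$ and $\ell_{ab}$ be the first and second partial derivatives of $\log v$, evaluated at $m$. As in \cite{Lah19,JP26}, define
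\[
d\mu=v(m)\om^n,\qquad \Ric_v(\om)=\Ric(d\mu),\qquad
\tr_v\theta=\tr_\om\theta+\sum_a\ell_am_\theta^a,
\]
and $\Delta_vh=\tr_v\ddc h=\Delta h+\sum_a\ell_aV_ah$. Since $\langle\nabla m^a,\nabla h\rangle=V_ah$, we have
\begin{equation}\label{ibp}
\int_Xk\,\Delta_vh\,d\mu=-\int_X\langle\nabla k,\nabla h\rangle\,d\mu .
\end{equation}
Along a path of metrics, $\partial_t(d\mu)=\tr_v(\partial_t\om)\,d\mu$.

\smallskip
A stationary point of \eqref{wLYZ} satisfies
\[
\tr_v\Ric_v(\om)=\lambda\Big(n+\sum_a\ell_am^a\Big)-w(m)+\mathrm{const}.
\]
As $w$ varies, this gives every weighted cscK equation of \cite{Lah19}, up to an additive constant which is fixed by integration.

\subsection{Reduction to a scalar system}\label{s:scalar}
Let $\Omega$ be a smooth volume form and $\beta$ a closed real $(1,1)$-form. Let $\chi_t$ be a family of K\"ahler metrics, defined on a compact time interval, with
\begin{equation}\label{chi}
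\partial_t\chi_t=-\Ric(\Omega)+\lambda\chi_t+\beta .
\end{equation}
We call $(X,\om_X,\T,v,w,\lambda,\Omega,\beta,\chi_t)$ the \emph{background data}. Consider the system
\begin{equation}\label{system}
\begin{cases}
\partial_t\vph=F+\lambda\vph+f,\\
\partial_tf=\Delta_vf+\tr_v\beta+w(m),
\end{cases}
\qquad
\om=\chi_t+\ddc\vph>0,\quad e^F=\frac{v(m)\om^n}{\Omega}.
\end{equation}
If $(\vph,f)$ solves \eqref{system}, then $(\om,\beta+\ddc f)$ solves \eqref{wLYZ}. Conversely, take a solution of \eqref{wLYZ} with initial data $(\chi_0+\ddc\vph_0,\beta+\ddc f_0)$. Define $f$ and $\vph$ by integrating $\partial_tf=\tr_v\alpha+w(m)$ and $\partial_t\vph=F+\lambda\vph+f$ in time, starting from $f_0$ and $\vph_0$. This gives a solution of \eqref{system}.

\smallskip
The linearization of \eqref{system} has a triangular principal part, with $\partial_t-\Delta$ twice on the diagonal. The system is thus parabolic in the sense of Petrovskii, and smooth initial data give a unique smooth solution for a short time; see \cite{Eid69}, and \cite{LYZ20} for $v=1$. With $m^a=m^a_{\chi_t}+V_a\vph$ the system also makes sense for non-invariant functions, so uniqueness shows that $\T$-invariance is preserved.

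\smallskip
For $\xi\in\mathbb R^r$, the function $\sum\xi_am^a$ attains its extrema at zeros of $\sum\xi_aZ_a$, where it equals $\sum\xi_am^a_{\chi_t}$. Hence $m$ takes values in a compact set determined by the background data. In particular $v(m)^{\pm1}$, $w(m)$, $\ell_a$ and $\ell_{ab}$ are uniformly bounded.

\subsection{Useful facts}
Let $\Gamma$ be the difference of the Levi-Civita connections of $\om$ and $\om_X$, and set
\[
\mathcal S=g^{i\bar p}g^{j\bar q}(g_X)_{k\bar l}\,\Gamma_{ij}^k\overline{\Gamma_{pq}^l},
\qquad \sigma=1+\tr_\om\om_X .
\]

\begin{lem}[Chern--Lu, see {\cite[Section~7]{Rub14}}]\label{lem:CL}
There is a constant $C$, depending only on $\om_X$, such that
\[
\Delta\sigma\ge\mathcal S+\langle\Ric(\om),\om_X\rangle-C\sigma^2,
\qquad|\nabla\sigma|^2\le\sigma\mathcal S .
\]
\end{lem}

The $\om$-covariant derivative of $\beta$ is its $\om_X$-covariant derivative minus a contraction of $\Gamma$ with $\beta$. The Cauchy--Schwarz inequality therefore gives
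\begin{equation}\label{gradtr}
|\nabla\tr_\om\beta|\le C\big(\sigma^{1/2}\mathcal S^{1/2}+\sigma^{3/2}\big).
\end{equation}

\begin{lem}[Krylov--Tso, see {\cite[Theorem~7.1]{Lie96}}]\label{lem:ABP}
Let $\mathbb B\subset\mathbb R^d$ be the unit ball. Let $u$ be smooth on $\overline{\mathbb B}\times[t',t'']$ and nonpositive on the parabolic boundary. If $\partial_tu-a^{kl}u_{kl}\le h$, with $(a^{kl})$ positive definite and $h\geq 0$, then
\[
\sup u\le C_d\,\big\|h\,(\det a)^{-1/(d+1)}\big\|_{L^{d+1}} .
\]
\end{lem}

\begin{lem}[Parabolic Evans--Krylov estimate, see \cite{Chu16}]\label{lem:EK}
Let $\chi$ be a smooth Hermitian matrix on a parabolic cylinder in $\mathbb C^n\times\mathbb R$, and let $\psi$ be a smooth solution of
\[
\partial_t\psi=\log\det(\chi_{i\bar j}+\psi_{i\bar j})+h .
\]
Suppose that $|\psi|\le\Lambda$, that the eigenvalues of $\chi_{i\bar j}+\psi_{i\bar j}$ lie in $[\Lambda^{-1},\Lambda]$, and that $\|h\|_{C^{\gamma,\gamma/2}}\le\Lambda$. Then $\psi$ is bounded in $C^{2+\gamma',1+\gamma'/2}$ on any smaller cylinder with the same final time. The exponent $\gamma'>0$ and the bound depend only on $n$, $\gamma$, $\Lambda$, $\chi$ and the cylinders.
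\end{lem}

\section{A priori estimates along the flow}\label{s:est}

The goal of this section is the following statement.

\begin{thm}\label{thm:main}
Let $(\vph,f)$ be a smooth solution of \eqref{system} on $X\times[0,\tau]$, where $0<\tau\le1$, with $|\vph|+|f|\le M$. Then $C^{-1}\om_X\le\om(\tau)\le C\om_X$, and $\|\vph(\tau)\|_{C^k}+\|f(\tau)\|_{C^k}\le C_k$ for every $k$. The constants depend only on $k$, $\tau$, $M$ and the background data.
\end{thm}

We write
\[
\Box=\partial_t-\Delta_v,\qquad\zeta=\sum_a|Z_a|^2_\om .
\]
The letters $c$ and $C$ denote positive constants depending only on $\tau$, $M$ and the background data, unless another dependence is indicated. The symbol $O(h)$ denotes a function bounded in absolute value by $Ch$.

\subsection{Evolution inequalities}\label{s:evol}
The constants in \eqref{elem}--\eqref{barrier} and in Lemma~\ref{lem:sigma} depend on the background data only.

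\smallskip
We have the arithmetic--geometric mean inequality, and also $\tr_{\om_X}\om\le(\om^n/\om_X^n)(\tr_\om\om_X)^{n-1}$. Moreover, the integrals of $\om^n$ and $\om_X\wedge\om^{n-1}$ are cohomological. Hence
\begin{equation}\label{elem}
e^{-F}\le C\sigma^n,\qquad\zeta\le Ce^F\sigma^n,\qquad\int_X\sigma\,d\mu\le C .
\end{equation}
In particular $-F\le\varepsilon\sigma+C_\varepsilon$ for every $\varepsilon>0$. From $\Delta_v\vph=\tr_v(\om-\chi_t)$ we get
\begin{equation}\label{lapphi}
-C\sigma\le\Delta_v\vph\le C-c\sigma .
\end{equation}
Since $\partial_tF=\tr_v\partial_t\chi_t+\Delta_v\partial_t\vph$, the system gives
\begin{equation}\label{Ff}
\partial_tF=\Delta_v(F+f)+O(\sigma),\qquad\Box f=O(\sigma).
\end{equation}
It also gives $\Box\vph\ge\frac c2\sigma+\lambda\vph+f-C$. We may therefore fix $A\ge1$ such that
\begin{equation}\label{barrier}
\Box(A\vph\pm f)\ge\sigma+A(\lambda\vph+f)-C .
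\end{equation}

\subsubsection{The trace of the reference metric}
Let $D=\partial_t-\sum_a\ell_a\mathcal L_{V_a}$. This is a derivation on tensors. It commutes with contractions and preserves types, and $\Box=D-\Delta$ on functions. We have
\[
\ddc\log v(m)=\sum_a\ell_a\mathcal L_{V_a}\om+\mathcal Q,
\qquad\mathcal Q:=\sum_{a,b}\ell_{ab}\,i\partial m^a\wedge\bar\partial m^b .
\]
The first equation of the flow thus reads
\begin{equation}\label{Dom}
D\om=-\Ric(\om)+\lambda\om+\beta+\ddc f+\mathcal Q .
\end{equation}

\begin{lem}\label{lem:sigma}
We have $\Box\sigma\le-\mathcal S-\langle\ddc f,\om_X\rangle+C\sigma^2$. Consequently,
\[
\Box\log\sigma\le-\frac{\langle\ddc f,\om_X\rangle}{\sigma}+C\sigma .
\]
\end{lem}

\begin{proof}
We have $D\sigma=-\langle D\om,\om_X\rangle+\tr_\om D\om_X$, and $\tr_\om D\om_X=O(\sigma)$. The $(1,0)$-gradient of $m^a$ is $Z_a$, so
\[
\langle\mathcal Q,\om_X\rangle=\sum_{a,b}\ell_{ab}\,g_X(Z_a,\overline{Z_b})=O(1).
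\]
This is the observation of \cite[Claim~2.2]{JP26}. Also $\langle\lambda\om+\beta,\om_X\rangle=O(\sigma^2)$. When we subtract the inequality of Lemma~\ref{lem:CL}, the Ricci terms cancel, which proves the first claim. The second follows from $|\nabla\sigma|^2\le\sigma\mathcal S$.
\end{proof}

\subsubsection{The gradient of $f$}
The exponential factor below is modelled on the quantity $e^{F/2}|\nabla F|^2$ of Chen--Cheng \cite{CC21}.

\begin{lem}\label{lem:U}
The function $U=e^{-f/2}|\nabla f|^2+\sigma$ satisfies
\[
\Box U\le-c|\ddc f|^2+C(\sigma+\zeta)U .
\]
\end{lem}

\begin{proof}
Put $P=|\nabla f|^2$ and $E=\Box f=\tr_v\beta+w(m)$. We compute in an $\om$-unitary frame, with subscripts denoting covariant derivatives. We have
\[
D(\partial f)=\partial(\Delta f+E)+\sum_{a,b}\ell_{ab}(V_af)\,\partial m^b,
\qquad\sum_a|V_af|^2\le\zeta P .
\]
Together with \eqref{Dom}, this gives
\[
DP=\sum(R_{i\bar j}-f_{i\bar j})f_{\bar i}f_j+2\langle\nabla(\Delta f+E),\nabla f\rangle+O\big((\sigma+\zeta)P\big).
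\]
The Bochner formula reads
\[
\Delta P=\sum|f_{ij}|^2+|\ddc f|^2+\sum R_{i\bar j}f_{\bar i}f_j+2\langle\nabla\Delta f,\nabla f\rangle .
\]
Subtracting, we find
\[
\Box P=-\sum|f_{ij}|^2-|\ddc f|^2-\sum f_{i\bar j}f_{\bar i}f_j+2\langle\nabla E,\nabla f\rangle+O\big((\sigma+\zeta)P\big).
\]
On the other hand,
\begin{align*}
e^{f/2}\,\Box(e^{-f/2}P)&=\Box P+\langle\nabla P,\nabla f\rangle-\tfrac14P^2-\tfrac12EP,\\
\langle\nabla P,\nabla f\rangle&=\re\sum f_{ij}f_{\bar i}f_{\bar j}+\sum f_{i\bar j}f_{\bar i}f_j .
\end{align*}
The two terms $\sum f_{i\bar j}f_{\bar i}f_j$ cancel. The terms involving $f_{ij}$ combine with $-\frac14P^2$ into a square, so
\[
e^{f/2}\,\Box(e^{-f/2}P)=-\sum\big|f_{ij}-\tfrac12f_if_j\big|^2-|\ddc f|^2+2\langle\nabla E,\nabla f\rangle+O\big((\sigma+\zeta)P\big).
\]
By \eqref{gradtr} and $|\nabla m^a|=|Z_a|_\om$, we have $|\nabla E|\le C(\sigma^{1/2}\mathcal S^{1/2}+\sigma^{3/2}+\zeta^{1/2})$. Since $|f|\le M$, Young's inequality yields
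\[
\Box(e^{-f/2}P)\le-e^{-M/2}|\ddc f|^2+\mathcal S+C(\sigma+\zeta)U .
\]
Now add the first inequality of Lemma~\ref{lem:sigma}, and use
\[
|\langle\ddc f,\om_X\rangle|\le\sigma|\ddc f|\le\tfrac12e^{-M/2}|\ddc f|^2+C\sigma^2 .\qedhere
\]
\end{proof}

\subsection{Integrability of the volume ratio}

\begin{prop}\label{prop:vol}
For every $s>0$ there is a constant $C_s$ such that
\begin{equation}\label{expint}
\int_Xe^{s|F|}\,\Omega\le C_s\qquad\text{for all }t\in[\tau/4,\tau].
\end{equation}
Moreover, suppose that $t_1\ge\tau/4$, $L\ge1$, and $|F|\le L$ on $X\times[t_1,\tau]$. Then
\begin{equation}\label{UL1}
\int_{t_1}^\tau\!\!\int_XU\,\Omega\,dt\le e^{CL}.
\end{equation}
\end{prop}

\begin{proof}
Let $q=q(t)$ be a smooth function and $B>0$ a constant. Set
\[
\Psi=qF+q(q+1)f-B\vph,\qquad I(t)=\int_Xe^\Psi d\mu .
\]
Then $I'=\int_Xe^\Psi(\partial_t\Psi+\partial_tF)\,d\mu$. By \eqref{Ff}, the second order terms in $\partial_t\Psi+\partial_tF$ add up to
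\[
(q+1)\Delta_v(F+f)+q(q+1)\Delta_vf=\frac{q+1}{q}\,\Delta_v(\Psi+B\vph).
\]
So, wherever $q\ne0$, formula \eqref{ibp} gives
\begin{equation}\label{Iq}
I'+\frac{q+1}{q}\int_Xe^\Psi|\nabla\Psi|^2d\mu=\int_Xe^\Psi\,\mathcal R\,d\mu,
\end{equation}
where
\[
\mathcal R=\frac{q+1}{q}B\Delta_v\vph-B(F+\lambda\vph+f)+q'\big(F+(2q+1)f\big)+O\big((1+q^2)\sigma\big).
\]
The constant in the last term does not depend on $B$. In the next two steps, constants may depend on $s$.

\medskip
\noindent\textbf{Negative exponents.}
Take $q=-s-1$ with $s\ge1$, so that $\frac12\le\frac{q+1}q\le1$. Use \eqref{lapphi} and $-F\le\frac c4\sigma+C$. For $B$ large we get $\mathcal R\le C-\sigma$. With $k=ns+1$, it follows that
\[
(t^kI)'+\frac{t^k}2\int_Xe^\Psi|\nabla\Psi|^2d\mu\le t^{k-1}\int_Xe^\Psi(C-t\sigma)\,d\mu .
\]
The last integrand is positive only where $\sigma\le C/t$. On that set, \eqref{elem} gives
\[
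e^\Psi d\mu\le Ce^{-sF}\Omega\le Ct^{-ns}\,\Omega .
\]
The right-hand side is therefore at most $C$. Integrating from $t=0$, we obtain
\begin{equation}\label{neg}
\sup_{[\tau/4,\tau]}\int_Xe^{-sF}\Omega+\int_{\tau/4}^\tau\!\int_Xe^\Psi|\nabla\Psi|^2d\mu\,dt\le C .
\end{equation}

\medskip
\noindent\textbf{Positive exponents.}
Take $q=4st/\tau$. Choose $B\ge q'+1$ so large that the term $-Bc\sigma$ coming from \eqref{lapphi} absorbs $O((1+q^2)\sigma)$. Then $\mathcal R\le C/t-(B-q')F$ for $t>0$, and
\[
(tI)'\le\int_Xe^\Psi\big(C-t(B-q')F\big)\,d\mu .
\]
On $\{F\ge0\}$ the integrand is positive only where $tF\le C$. There $e^\Psi\le C$, so this set contributes at most $C\mu(X)\le C$. On $\{F<0\}$ the integrand is at most $C(1+|F|)e^F\Omega\le C\Omega$. Thus $(tI)'\le C$, and so $I\le C$.

For $t\ge\tau/4$ we have $q\ge s$, so this bounds $\int_Xe^{sF}\Omega$. Together with \eqref{neg}, we have proved \eqref{expint}.

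\medskip
\noindent\textbf{The gradient of $f$.}
Let $\Psi_1$ and $\Psi_2$ be the functions used for $q=-2$ and $q=-3$. Then $2\Psi_2-3\Psi_1$ equals $6f$ plus a constant multiple of $\vph$. On $X\times[t_1,\tau]$ we have $e^{\Psi_j}d\mu\ge e^{-CL}\Omega$ and $d\mu\ge e^{-L}\Omega$. Furthermore, by \eqref{elem} and \eqref{lapphi},
\[
\int_X|\nabla\vph|^2d\mu=-\int_X\vph\,\Delta_v\vph\,d\mu\le C\int_X\sigma\,d\mu\le C .
\]
Now \eqref{UL1} follows from \eqref{neg} and \eqref{elem}.
\end{proof}

\subsection{Integral estimate for the trace}\label{s:trace}
In this subsection and the next, we fix
\[
\tfrac14\tau\le t_1<t_2\le\tfrac34\tau,\qquad\delta=\tfrac13(t_2-t_1),
\]
and a number $L\ge1$ such that
\begin{equation}\label{L}
|F|\le L\ \text{ on }X\times[t_1,\tau],\qquad\delta\ge e^{-L}.
\end{equation}
\emph{All constants are independent of $t_1$, $t_2$ and $L$.} Set $N=n(4n+2)$.

\begin{prop}\label{prop:trace}
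For $t\in[t_1+\delta,\tau]$ we have $\int_X\sigma^N\,\Omega\le e^{CL}$.
\end{prop}

The proof occupies the rest of this subsection.

\subsubsection{Auxiliary functions}
Set $y=f-A\vph+(A+1)M+1$. By \eqref{barrier},
\[
1\le y\le C,\qquad\Box y\le C-\sigma .
\]
Since $\ddc f=\ddc y+A(\om-\chi_t)$, formula \eqref{Ff} and Lemma~\ref{lem:sigma} become
\begin{equation}\label{withy}
\partial_tF=\Delta_v(F+y)+O(\sigma),\qquad
\Box\log\sigma\le-\frac{\langle\ddc y,\om_X\rangle}{\sigma}+C\sigma .
\end{equation}
Let $p=NL$ and $K=K_0L^2$, where $K_0$ is a large constant. Until $K_0$ is chosen, the constants $C$ do not depend on it. Define
\[
\Psi=p\log\sigma+F^2+Ky^2,\qquad I(t)=\int_Xe^\Psi d\mu .
\]
The two quadratic terms are there to produce gradient terms with a good sign:
\[
\Box F^2\le2F\Delta_vy-2|\nabla F|^2+CL\sigma,\qquad
\Box y^2\le C-2\sigma-2|\nabla y|^2 .
\]
We have $I'=\int_Xe^\Psi(\Box\Psi+\Delta_v\Psi+\partial_tF)\,d\mu$. By \eqref{ibp},
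\begin{align*}
\int_Xe^\Psi\Delta_v(\Psi+F+y)\,d\mu&=-\int_Xe^\Psi\langle\nabla\Psi,\nabla\Psi+\nabla F+\nabla y\rangle\,d\mu,\\
\int_Xe^\Psi\,2F\Delta_vy\,d\mu&=-2\int_Xe^\Psi\langle F\nabla\Psi+\nabla F,\nabla y\rangle\,d\mu .
\end{align*}
Hence, for $t\ge t_1$,
\begin{equation}\label{Iprime}
\begin{split}
I'\le\mathcal I&+\int_Xe^\Psi\Big[-|\nabla\Psi|^2-2|\nabla F|^2-2K|\nabla y|^2+|\nabla\Psi||\nabla F|\Big]d\mu\\
&+\int_Xe^\Psi\Big[CL\big(|\nabla\Psi|+|\nabla F|\big)|\nabla y|+(CL-2K)\sigma+CK\Big]d\mu,
\end{split}
\end{equation}
where
\[
\mathcal I=-p\int_Xe^\Psi\,\frac{\langle\ddc y,\om_X\rangle}{\sigma}\,d\mu .
\]

\subsubsection{The term $\mathcal I$}
We integrate by parts as in \cite{PTT23,JP26}, using the divergence form of the computation found in \cite{FL26}. In an $\om$-unitary frame, define
\[
\mathcal B(h,k)=\frac1\sigma\re\sum(g_X)_{j\bar i}\,h_ik_{\bar j},\qquad
\mathcal B'(h,k)=\langle\nabla h,\nabla k\rangle-\mathcal B(h,k).
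\]
The eigenvalues of $\om_X$ with respect to $\om$ lie in $(0,\sigma)$. So both forms are nonnegative, and both are bounded above by $\langle\nabla\cdot,\nabla\cdot\rangle$.

Since $\om_X$ is closed, $\sum_i\nabla_i(g_X)_{j\bar i}=\sigma_j$. Integrate $\langle\ddc y,\om_X\rangle=\sum(g_X)_{j\bar i}\,y_{i\bar j}$ by parts against $\sigma^{-1}e^\Psi v(m)\om^n$. This gives
\[
\mathcal I=\int_Xe^\Psi\Big[p\,\mathcal B(\Psi,y)+p\,\mathcal B(\log v(m),y)+\mathcal B'(p\log\sigma,y)\Big]d\mu .
\]
We estimate the three terms in turn. The first is at most $p|\nabla\Psi||\nabla y|$. For the second, only the fixed metric appears in
\[
\mathcal B\big(\log v(m),\log v(m)\big)=\frac1\sigma\Big|\sum_a\ell_aZ_a\Big|^2_{\om_X}\le C,
\]
so the second term is at most $Cp|\nabla y|$. For the third, we substitute
\[
p\nabla\log\sigma=\nabla\Psi-2F\nabla F-2Ky\nabla y .
\]
The term containing $K$ is $-2Ky\,\mathcal B'(y,y)$. It is nonpositive because $y\ge1$. Thus
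\[
\mathcal B'(p\log\sigma,y)\le\big(|\nabla\Psi|+2L|\nabla F|\big)|\nabla y| .
\]
Since $p=NL$, we arrive at
\begin{equation}\label{calI}
\mathcal I\le CL\int_Xe^\Psi\big(|\nabla\Psi|+|\nabla F|+1\big)|\nabla y|\,d\mu .
\end{equation}

\subsubsection{End of the proof of Proposition~\ref{prop:trace}}
By Young's inequality,
\[
|\nabla\Psi||\nabla F|+CL\big(|\nabla\Psi|+|\nabla F|+1\big)|\nabla y|
\le|\nabla\Psi|^2+|\nabla F|^2+1+C'L^2|\nabla y|^2 .
\]
Fix $K_0$ so large that $2K\ge C'L^2$, $K\ge CL$ and $K\ge p+1$. Then \eqref{Iprime} and \eqref{calI} give
\[
I'\le K\int_Xe^\Psi(C-\sigma)\,d\mu .
\]
Consequently,
\[
\big((t-t_1)^{p+1}I\big)'\le K(t-t_1)^p\int_Xe^\Psi\big(C-(t-t_1)\sigma\big)\,d\mu .
\]
Where the integrand is positive we have $(t-t_1)\sigma\le C$, and hence
\[
(t-t_1)^pe^\Psi\le C^pe^{L^2+CK}\le e^{CL^2}.
\]
It follows that $(t-t_1)^{p+1}I\le e^{CL^2}$. For $t\ge t_1+\delta$ we have $t-t_1\ge e^{-L}$, so
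\[
\int_X\sigma^{NL}\,\Omega\le e^LI\le e^{CL^2}.
\]
H\"older's inequality with exponent $L$ now gives $\int_X\sigma^N\Omega\le e^{CL}$. \qed

\subsection{Pointwise estimates}
We keep assumption \eqref{L}. The following is the usual local maximum principle, with its dependence on the coefficients made explicit.

\begin{lem}\label{lem:max}
Let $[t'-\delta,t']\subset[t_1,\tau]$. Let $G>0$ and $H\ge\sigma+\zeta$ be smooth functions on $X\times[t'-\delta,t']$ with $\Box G\le HG$. Then
\[
\sup_XG(\cdot,t')\le e^{CL}\Big(\iint H^{4n+2}\Big)\Big(\iint G\Big).
\]
The integrals are over $X\times[t'-\delta,t']$ with respect to $\Omega\,dt$, and $C$ does not depend on $G$ or $H$.
\end{lem}

\begin{proof}
We have $|\sum_a\ell_aV_aG|\le C\zeta^{1/2}|\nabla G|$. Hence
\[
(\partial_t-\Delta)G^2\le CHG^2-|\nabla G|^2 .
\]
Cover $X$ by finitely many coordinate unit balls whose concentric halves still cover $X$. In one of them set
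\[
\eta=(1-|z|^2)\,\frac{t-t'+\delta}{\delta},\qquad\nu=2n+1,\qquad u=\eta^{8\nu}G^2 .
\]
Then $|\partial_t\eta|+|\Delta\eta|+|\nabla\eta|^2\le Ce^L\sigma$. We absorb the cross term $\langle\nabla\eta^{8\nu},\nabla G^2\rangle$ using $\eta^{8\nu}|\nabla G|^2$, and get
\[
(\partial_t-\Delta)u\le Ce^LH\,\eta^{8\nu-2}G^2=Ce^LH\,u^{1-\frac1{4\nu}}\,G^{\frac1{2\nu}} .
\]
In real coordinates, the determinant of the coefficient matrix of $\Delta$ is a constant multiple of $(\det g)^{-2}$, so it is at least $ce^{-2L}$. Lemma~\ref{lem:ABP} with $d=2n$ and the Cauchy--Schwarz inequality give
\[
(\sup u)^{\frac1{4\nu}}\le e^{CL}\Big(\iint H^\nu G^{1/2}\Big)^{\frac1\nu}
\le e^{CL}\Big(\iint H^{2\nu}\cdot\iint G\Big)^{\frac1{2\nu}} .
\]
Raise this to the power $2\nu$, and note that $\eta\ge3/4$ on the half ball at time $t'$.
\end{proof}

\begin{prop}\label{prop:half}
Under assumption \eqref{L}, we have $U\le e^{CL}$ and $|F|\le\frac12L+C$ on $X\times[t_2,\tau]$.
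\end{prop}

\begin{proof}
By Lemma~\ref{lem:U} and \eqref{elem}, we may apply Lemma~\ref{lem:max} to $G=U$ with $H=Ce^L\sigma^n$. On time intervals contained in $[t_1+\delta,\tau]$, Proposition~\ref{prop:trace} gives $\iint H^{4n+2}\le e^{CL}$. Estimate \eqref{UL1} gives $\iint U\le e^{CL}$. Therefore
\[
U\le e^{C_1L}\qquad\text{on }X\times[t_1+2\delta,\tau].
\]
On this set $\sigma$, $\zeta$ and $|\nabla f|$ are all at most $e^{CL}$. By \eqref{Ff} and Lemma~\ref{lem:U},
\[
\Box\big(\pm F+e^{-C_1L}U\big)\le\sqrt n\,|\ddc f|-ce^{-C_1L}|\ddc f|^2+e^{CL}\le e^{C_2L}.
\]
We may take $C_2$ so large that also $\sigma+\zeta\le e^{C_2L}$ there.

For $s\ge1$ put
\[
G_\pm=\exp\big(s(\pm F+e^{-C_1L}U)\big),\qquad H=se^{C_2L}.
\]
Then $\Box G_\pm\le HG_\pm$ and $e^{\pm sF}\le G_\pm\le e^se^{s|F|}$. Lemma~\ref{lem:max} and \eqref{expint} show that, on $X\times[t_1+3\delta,\tau]=X\times[t_2,\tau]$,
\[
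e^{s|F|}\le e^{C_3L}\,s^{4n+2}e^sC_s .
\]
Here $C_3\ge1$ does not depend on $s$. The choice $s=2C_3$ gives the bound on $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $j\ge0$, let
\[
\tau_j=\tfrac14\tau(1+2^{-j}),\qquad L_j=\sup_{X\times[\tau_j,\tau]}|F| .
\]
Apply Proposition~\ref{prop:half} with $t_1=\tau_{j+1}$, $t_2=\tau_j$ and $L=L_{j+1}+\log(1/\delta)$. This gives
\[
L_j\le\tfrac12L_{j+1}+C(j+1).
\]
The sequence $(L_j)$ is bounded, because the solution is smooth. Iterating, we obtain
\[
L_0\le C\sum_{j\ge0}2^{-j}(j+1)\le C .
\]
Now apply Proposition~\ref{prop:half} once more, with $t_1=\tau/2$ and $t_2=3\tau/4$. On $X\times[3\tau/4,\tau]$ we get $|F|+\sigma\le C$, and hence
\[
C^{-1}\om_X\le\om\le C\om_X,\qquad|\partial_t\vph|\le C .
\]

It remains to bound the higher derivatives. We shrink the time interval at each step, keeping the final time $\tau$.

The equation for $f$ is now uniformly parabolic, with bounded coefficients and bounded right-hand side. By the Krylov--Safonov theorem \cite[Chapter~VII]{Lie96}, $f$ is bounded in $C^{\gamma,\gamma/2}$ for some $\gamma>0$. The functions $\vph$ and $(\partial_t-\Delta_{\om_X})\vph$ are bounded. The linear $L^p$ theory then bounds $\vph$ and its first spatial derivatives in $C^{\gamma,\gamma/2}$, so the same is true of $\log v(m)$.

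Lemma~\ref{lem:EK} now applies to the first equation of \eqref{system}, and bounds $\vph$ in $C^{2+\gamma',1+\gamma'/2}$. The coefficients of the equation for $f$ are then H\"older continuous, and the Schauder estimates bound $f$ in $C^{2+\gamma',1+\gamma'/2}$. Differentiating the first equation gains one derivative on $\vph$, and the second equation then gains one on $f$. Repeating this proves the theorem. \qed

\section{The maximal existence time}\label{s:time}

We first bound the potentials.

\begin{lem}\label{lem:C0}
Let $(\vph,f)$ solve \eqref{system} on $X\times[0,T)$, where $[0,T]$ is contained in the interval on which the background data are defined. Then $\vph$ and $f$ are bounded on $X\times[0,T)$.
\end{lem}

\begin{proof}
With $A$ as in \eqref{barrier}, set
\[
R(t)=\max_X\,\max\{A\vph,\ -A\vph-f,\ -A\vph+f\}.
\]
This function is locally Lipschitz, and $A|\vph|\le R$ and $|f|\le2R$.

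At a spatial maximum of $\vph$ we have $\om\le\chi_t$, so $F\le C$ and $\partial_t\vph\le C(1+R)$. At a spatial minimum of $A\vph\pm f$, inequality \eqref{barrier} gives $\partial_t(A\vph\pm f)\ge-C(1+R)$. Hence $R'\le C(1+R)$ almost everywhere, with $C$ depending only on the background data. Gr\"onwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} and Corollary~\ref{C}]
The classes $\mathfrak a_t$ move monotonically along a line. By convexity of the K\"ahler cone, they are K\"ahler for all $t<\Tcoh$. Let $[0,T)$ be the maximal interval of existence. Clearly $T\le\Tcoh$.

Suppose that $T<\Tcoh$, and choose $T'\in(T,\Tcoh)$. Set $\beta=\alpha_0$ and
\[
\chi_t=\om_0+\frac{e^{\lambda t}-1}{\lambda}\big(\lambda\om_0+\alpha_0-\Ric(\Omega)\big).
\]
This family satisfies \eqref{chi}. By the $\ddc$-lemma and averaging over $\T$, we can choose an invariant $\Omega$ for which $\chi_{T'}$ is K\"ahler. Then $\chi_t$ is K\"ahler for all $t\in[0,T']$.

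By Section~\ref{s:scalar}, the flow is given by a solution of \eqref{system} on $[0,T)$. This solution is bounded, by Lemma~\ref{lem:C0}. Fix $\tau=\min(1,T/2)$, and apply Theorem~\ref{thm:main} on $[t-\tau,t]$ for each $t\in[\tau,T)$. The background data are uniformly controlled on $[0,T']$, so the constants do not depend on $t$.

Thus $\om$ stays uniformly equivalent to $\om_X$, and all spatial derivatives of $\vph$ and $f$ stay bounded as $t\to T$. The equations then bound all time derivatives as well. The solution extends smoothly to $t=T$ with $\om(T)>0$, and short time existence continues it further. This contradicts maximality, so $T=\Tcoh$.

In the situation of Corollary~\ref{C}, we have $\mathfrak a_t=[\om_0]$ for all $t$, so $\Tcoh=\infty$.
\end{proof}

\section{Convergence to weighted solitons}\label{s:sol}

We now work under the hypotheses of Theorem~\ref{D}. As background data we take
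\[
\chi_t=\om_X=\om_*,\qquad\beta=0,\qquad\Omega=v(m_{\om_*})\,\om_*^n .
\]
The flow exists for all time by Corollary~\ref{C}. The second equation of \eqref{system} is $\Box f=0$. Hence $\max_Xf$ is nonincreasing and $\min_Xf$ is nondecreasing. In particular, $f$ is bounded for all time.

\subsection{A monotone functional}
The weighted Mabuchi functional $\mathbf M$ is determined, up to a constant, by
\[
\frac{d}{dt}\mathbf M(\om)=-\int_X\partial_t\vph\ \tr_v\big(\Ric_v(\om)-\lambda\om\big)\,d\mu
\]
along any path $\om=\om_*+\ddc\vph$. Let $\mathbf J$ be Aubin's functional relative to $\om_*$. We use two known consequences of the existence of $\om_*$ and the maximality of $\T$.
\begin{itemize}
\item[(i)] There are $\varepsilon,C>0$ such that $\mathbf M(\om)\ge\varepsilon\inf_{\gamma\in\T^{\mathbb C}}\mathbf J(\gamma^*\om)-C$ for all invariant K\"ahler metrics $\om\in[\om_*]$.
\item[(ii)] Every invariant K\"ahler metric $\om=\om_*+\ddc\vph$ with $\Ric_v(\om)=\lambda\om$ equals $\gamma^*\om_*$ for some $\gamma\in\T^{\mathbb C}$.
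\end{itemize}
For $\lambda>0$, see \cite{BWN14,HL23,AJL23}. For $\lambda\le0$ the torus is trivial and both statements are classical \cite{Tia00}.

\begin{lem}\label{lem:mono}
Along the flow,
\[
\frac{d}{dt}\Big(\mathbf M(\om)+\int_Xf\,d\mu\Big)=-\int_X|\nabla\partial_t\vph|^2d\mu .
\]
\end{lem}

\begin{proof}
Put $u=\partial_t\vph$. Then $\Ric_v(\om)-\lambda\om=\ddc(f-u)$ and $\partial_t(d\mu)=\Delta_vu\,d\mu$. By \eqref{ibp},
\[
\frac{d}{dt}\mathbf M=-\int_Xu\,\Delta_vf\,d\mu-\int_X|\nabla u|^2d\mu,
\qquad
\frac{d}{dt}\int_Xf\,d\mu=\int_Xu\,\Delta_vf\,d\mu .\qedhere
\]
\end{proof}

Since $f$ is bounded, Lemma~\ref{lem:mono} and (i) give
\begin{equation}\label{energy}
\sup_{t\ge0}\ \inf_{\gamma\in\T^{\mathbb C}}\mathbf J(\gamma^*\om(t))<\infty,
\qquad
\int_0^\infty\!\!\int_X|\nabla\partial_t\vph|^2d\mu\,dt<\infty .
\end{equation}

\subsection{From an energy bound to a uniform bound}
The next lemma follows from a smoothing argument of Guedj--Zeriahi \cite{GZ17}, which we recall in its proof.

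\begin{lem}\label{lem:GZ}
Let $(\vph,f)$ solve \eqref{system} on $X\times[0,3]$ with the above background data. Suppose that $|f|\le\Lambda$, $\sup_X\vph(0)=0$ and $\mathbf J(\om(0))\le\Lambda$. Then $|\vph|\le C$ on $X\times[1,3]$, where $C$ depends only on $\Lambda$ and the background data.
\end{lem}

\begin{proof}
Write $\om_\psi=\om_*+\ddc\psi$. Let $\psi$ solve the unweighted flow
\[
\partial_t\psi=\log\frac{\om_\psi^n}{\Omega}+\lambda\psi,\qquad\psi(0)=\psi_0:=\vph(0),
\]
which exists for all time \cite{Cao85}. Since $\log v(m)+f$ is bounded, the maximum principle gives $|\vph-\psi|\le C$ on $X\times[0,3]$. It also gives $\psi\le C$ there.

Let $\rho(t)=(1-e^{-\lambda t})/\lambda$, with $\rho(t)=t$ if $\lambda=0$. Then $\rho'+\lambda\rho=1$, and
\[
(\partial_t-\Delta_{\om_\psi})\big(\rho\,\partial_t\psi-\psi+\psi_0-nt\big)=-\tr_{\om_\psi}\om_{\psi_0}\le0 .
\]
The function in parentheses vanishes at $t=0$, so it stays nonpositive. Equivalently,
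\[
\rho(t)\log\frac{\om_\psi^n}{\Omega}\le e^{-\lambda t}\psi-\psi_0+nt .
\]
The bound on $\mathbf J$ and the uniform Skoda theorem \cite[Section~1]{BBEGZ19} give $\int_Xe^{-s\psi_0}\Omega\le C_s$ for every $s>0$.

For $t\in[1,3]$, the density of $\om_\psi^n$ is therefore bounded in $L^2(\Omega)$. Ko\l odziej's theorem \cite{Kol98} then bounds the oscillation of $\psi$. Finally, the total mass of $\om_\psi^n$ is fixed, so the same inequality bounds $\sup_X\psi$ from below.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Let $t_j\to\infty$. By \eqref{energy}, we can choose $\gamma_j\in\T^{\mathbb C}$ such that $\mathbf J(\gamma_j^*\om(t_j-3))$ is bounded. The pairs
\[
\big(\gamma_j^*\om(t_j-3+t),\ \gamma_j^*\alpha(t_j-3+t)\big),\qquad t\in[0,3],
\]
solve \eqref{wLYZ}. Pulling back preserves the normalization of the moment maps, as one sees at a fixed point of $\T$. These pairs thus come from solutions $(\vph_j,f_j)$ of \eqref{system} with the same background data, where $f_j(t)=\gamma_j^*f(t_j-3+t)$ and $\sup_X\vph_j(0)=0$.

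By Lemma~\ref{lem:GZ}, these solutions are uniformly bounded on $[1,3]$. By Theorem~\ref{A}, a subsequence converges smoothly on $X\times[2,3]$ to a solution $(\vph_\infty,f_\infty)$, whose metric $\om_\infty$ is K\"ahler.

The monotone function $\max_Xf$ has a limit as $t\to\infty$, so $\max_Xf_\infty$ does not depend on time. By the strong maximum principle, $f_\infty$ is constant. The second part of \eqref{energy} shows that $\nabla\partial_t\vph_\infty=0$. Hence $\Ric_v(\om_\infty)=\lambda\om_\infty$, and by (ii) the metric $\om_\infty(3)$ lies in the $\T^{\mathbb C}$-orbit of $\om_*$.

The sequence $(t_j)$ was arbitrary. So, for any metric $d$ defining the $C^\infty$ topology on pairs of forms,
\[
\inf_{\gamma\in\T^{\mathbb C}}d\big((\gamma^*\om(t),\gamma^*\alpha(t)),(\om_*,0)\big)\longrightarrow0
\qquad\text{as }t\to\infty .
\]
Choosing $\gamma_t$ to realize this infimum up to $1/(1+t)$ completes the proof. \qed

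\end{document}
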